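\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ut}{\underline{t}}

\title[Fixed points of infinite affine space]{Fixed points of infinite affine space via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kummer and Riener that characterizes the $\Sym(\infty)$-invariant prime ideals of $K[x_{ij}:\,i\in\N,\,j\in[n]]$. It rests on a single lemma, which is proved by choosing a basis and clearing denominators. The proof works over every field $K$ and gives an explicit formula for the variety whose existence the theorem asserts.
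\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field and $[n]=\{1,\ldots,n\}$. The infinite symmetric group $\Sym(\infty)$ acts on the ring $K[x_{ij}:\,i\in\N,\,j\in[n]]$ through the first index. Invariant ideals of this ring behave much better than arbitrary ones: by work of Cohen \cite{Co67,Co87}, see also Aschenbrenner and Hillar \cite{AH07}, each of them is generated by finitely many orbits. The invariant prime ideals, that is, the fixed points in the spectrum $\A^n_{K,\infty}$ of this ring, were characterized by Kummer and Riener \cite[Theorem~3.12]{KR} for $K$ uncountable and algebraically closed. They showed that every fixed point is the image of the generic point of an infinite power $V\times V\times\cdots$, where $V$ is an irreducible subvariety of affine $n$-space over an algebraically closed extension of $K$. Their proof first determines the orbit closures of all closed points, using Lang's Nullstellensatz in countably many variables and several density lemmas. Two pigeonhole arguments then remove the isolated points and all but one of the remaining components of the variety that occurs there.

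Here we write down $V$ directly. A fixed point defines a sequence $p_1,p_2,\ldots$ of points of affine $n$-space over its residue field, and $V$ is cut out by the polynomials that vanish at almost all $p_i$. In Lemma~\ref{lem:key} we show that a polynomial which vanishes at $p_i$ for infinitely many $i$ is already a combination of these equations. The point is to allow the coefficients of this polynomial to lie in an arbitrary algebra over the residue field. This costs one line, and it lets us apply the lemma to one factor of $V\times\cdots\times V$ after the other. In this way Theorem~\ref{thm:main} obtains at once that $V$ is integral, that its powers are integral, and that they give back the fixed point. We need no Nullstellensatz, no chain condition, no irreducible components, no dimension theory and no result on products of varieties. In particular, all assumptions on $K$ can be dropped. The semi-algebraic results of \cite{KR} are independent of this theorem and are not treated here.

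The idea behind the choice of $V$ comes from model theory. There $(p_i)_{i\in\N}$ would be called an indiscernible set, and the generic point of $V$ its average type. The passage from ``infinitely many'' to ``almost all'' and the recovery of an indiscernible set from the powers of its average type are classical in stable theories, see \cite[Chapter~III]{Shelah} and \cite[Chapter~1]{Pillay}. They are analogous to the recovery of an exchangeable distribution from the empirical measure in de Finetti's theorem. To reach the theorem along that route one also needs quantifier elimination and the algebraic description of independence in algebraically closed fields, in order to identify the powers of the type with the powers of $V$. Lemma~\ref{lem:key} replaces all of these steps. On the algebraic side, the case $n=1$ is contained in the work of Nagpal and Snowden \cite{NS}. Rovinsky \cite[\S4]{Rov} gives another proof for powers of curves and formulates the description of invariant integral subschemes as fiber powers over the invariants. We recover a statement of this form in Corollary~\ref{cor:invariants}. In a complementary direction, Escofet, Riener and Verdure \cite[Corollary~8.4]{ERV} show that every nonzero invariant prime ideal contains certain explicit determinants.

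\section{Preliminaries on infinite affine space}
Throughout, $K$ is an arbitrary field, $\N=\{1,2,\ldots\}$, and algebras are commutative with unit. \emph{Almost all} means all but finitely many. We group the variables into blocks $\ux_i=(x_{i1},\ldots,x_{in})$ and use one further block $\ut=(t_1,\ldots,t_n)$. Let
\[S=K[\ux_1,\ux_2,\ldots]\qquad\textrm{and}\qquad S_k=K[\ux_1,\ldots,\ux_k].\]
The group $G=\Sym(\infty)=\bigcup_{k}\Sym(k)$ acts on $S$ by $\sigma(\ux_i)=\ux_{\sigma(i)}$. A \emph{fixed point} of $\A^n_{K,\infty}=\Spec(S)$ is a $G$-invariant prime ideal of $S$. For a field extension $K\subset L$ we put $\A^n_L=\Spec(L[\ut])$ and $\A^n_{L,\infty}=\Spec(L[\ux_1,\ux_2,\ldots])$. The projection $\pi:\A^n_{L,\infty}\to\A^n_{K,\infty}$ intersects a prime ideal with $S$. The following construction is taken from \cite{KR}.

\begin{Def}
Let $y\subset L[\ut]$ be an ideal. For $k\geq0$ let $y_k\subset L[\ux_1,\ldots,\ux_k]$ be the ideal generated by all $g(\ux_i)$ with $g\in y$ and $1\leq i\leq k$. In particular $y_0=(0)\subset L$. The increasing union $y_\infty=\bigcup_k y_k$ is the ideal of $L[\ux_1,\ux_2,\ldots]$ generated by all $g(\ux_i)$ with $g\in y$ and $i\in\N$. It is invariant under $G$.
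\end{Def}

\begin{rem}
Over an algebraically closed field, a product of two integral schemes of finite type is integral \cite[Tag~05P3]{Stacks}. So if $L$ is algebraically closed and $y\in\A^n_L$, then $y_\infty$ is prime and $\pi(y_\infty)$ is a fixed point. The theorem of Kummer and Riener is the converse of this remark. Our proof of it does not use the remark.
\end{rem}

\section{Invariant prime ideals}
\subsection{The limit ideal of a fixed point}
From now on let $\fP\in\A^n_{K,\infty}$ be a fixed point. Let $F$ be the field of fractions of $S/\fP$ and let $p_i\in F^n$ be the residue class of $\ux_i$. For $f\in S_k$ and \emph{pairwise distinct} $i_1,\ldots,i_k\in\N$ we have
\begin{equation}\label{eq:inv}
 f(p_{i_1},\ldots,p_{i_k})=0\quad\Longleftrightarrow\quad f\in\fP,
\end{equation}
because $f(p_{i_1},\ldots,p_{i_k})$ is the residue class of $\sigma(f)$ for some $\sigma\in G$.

\begin{Def}
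The \emph{limit ideal} of $\fP$ is
\[\fq=\{g\in F[\ut]:\, g(p_i)=0\textrm{ for almost all }i\in\N\}.\]
\end{Def}

\begin{lem}\label{lem:key}
Let $A$ be an $F$-algebra and $g\in A[\ut]$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
 \item $g\in\fq A[\ut]$.
 \item $g(p_i)=0$ for almost all $i$.
 \item $g(p_i)=0$ for infinitely many $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (a) implies (b) and (b) implies (c). Assume (c) and write $g=\sum_{l=1}^r a_lg_l$ with $g_l\in F[\ut]$ and $a_1,\ldots,a_r\in A$ linearly independent over $F$. Since $p_i\in F^n$, every $g_l$ vanishes at each $p_i$ at which $g$ does. So it suffices to treat the case $A=F$. After clearing denominators we then have $g=f(p_1,\ldots,p_m,\ut)$ for some $m$ and some $f\in S_{m+1}$. By (c) there is an $i>m$ with $g(p_i)=0$, so $f\in\fP$ by \eqref{eq:inv}. Using \eqref{eq:inv} again we get $g(p_i)=0$ for all $i>m$. Hence $g\in\fq$.
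\end{proof}

\subsection{Recovering a fixed point from its limit ideal}
Taking for $L$ an algebraic closure of $F$ in the next statement gives \cite[Theorem~3.12]{KR}.

\begin{thm}\label{thm:main}
Let $\fP\in\A^n_{K,\infty}$ be a fixed point with residue field $F$ and limit ideal $\fq$. Let $F\subset L$ be any field extension and $y=\fq L[\ut]$. Then $y$ and $y_\infty$ are prime ideals and $\fP=\pi(y_\infty)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:key} to $A=L[\ux_1,\ldots,\ux_{k-1}]/y_{k-1}$, with $\ux_k$ in the role of $\ut$. It says that for every $f\in L[\ux_1,\ldots,\ux_k]$ we have
\begin{equation}\label{eq:step}
 f\in y_k\quad\Longleftrightarrow\quad f(\ux_1,\ldots,\ux_{k-1},p_i)\in y_{k-1}\textrm{ for almost all }i,
\end{equation}
and that ``almost all'' may be replaced by ``infinitely many''.

Assume that $y_{k-1}$ is prime. Then $1\notin y_k$ by \eqref{eq:step}. If a product satisfies the condition in \eqref{eq:step} for almost all $i$, then one of its factors does so for infinitely many $i$. Thus $y_k$ is prime as well. Starting from $y_0=(0)$ we see that all $y_k$ are prime. Hence so are their union $y_\infty$ and the ideal $y$, which is $y_1$ up to renaming the variables.

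Applying \eqref{eq:step} $k$ times shows that $f\in y_k$ if and only if
\begin{equation}\label{eq:iterate}
 (\textrm{for almost all }i_k)\cdots(\textrm{for almost all }i_1):\quad f(p_{i_1},\ldots,p_{i_k})=0.
\end{equation}
Here each finite set of exceptions may depend on the indices chosen before. Adding these indices to the exceptions, we see that only pairwise distinct $i_1,\ldots,i_k$ matter in \eqref{eq:iterate}. For $f\in S_k$ condition \eqref{eq:iterate} is therefore equivalent to $f\in\fP$ by \eqref{eq:inv}. So $y_k\cap S_k=\fP\cap S_k$ for all $k$, and taking the union gives $y_\infty\cap S=\fP$.
\end{proof}

\begin{rem}
We have not used that $[n]$ is finite. Theorem~\ref{thm:main} and its proof remain valid when the second index runs through an arbitrary set, although invariant ideals need then no longer be generated by finitely many orbits.
\end{rem}

\begin{ex}
Let $n=1$. If $p_1\neq p_2$, then the $p_i$ are pairwise distinct by \eqref{eq:inv}. Thus $\fq=(0)$ and $\fP=(0)$. Otherwise all $p_i$ are equal and $\fq=(t_1-p_1)$. In that case $\fP$ is generated by the differences of the variables together with the minimal polynomial of $p_1$ in $x_{11}$, if $p_1$ is algebraic over $K$. For algebraically closed $K$ this is the list in \cite[Example~3.13]{KR}.
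\end{ex}

\begin{ex}
Let $n=2$ and let $\fP$ be the kernel of the map from $S$ to the polynomial ring $K[s,u_1,u_2,\ldots]$ given by $\ux_i\mapsto(u_i,su_i)$. Then $F=K(s,u_1,u_2,\ldots)$ and the $p_i$ are pairwise distinct points on the line $t_2=st_1$. Hence $\fq=(t_2-st_1)$ is the ideal of the generic line through the origin.
\end{ex}

\subsection{Descent to the field of invariants}
We end with a complement which is not needed for Theorem~\ref{thm:main}. The group $G$ acts on $F$ with $\sigma(p_i)=p_{\sigma(i)}$. Let $E=F^G$ and let $R=E[p_1]$ be the $E$-subalgebra of $F$ generated by the coordinates of $p_1$. Then $\fP$ comes from an infinite power already over $E$, compare \cite[\S4]{Rov}.

\begin{cor}\label{cor:invariants}
The $E$-algebra $R$ is geometrically integral. For every $k$ the map
\[R^{\otimes_E k}\to E[p_1,\ldots,p_k],\qquad g_1(p_1)\otimes\cdots\otimes g_k(p_1)\mapsto g_1(p_1)\cdots g_k(p_k),\]
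where $g_1,\ldots,g_k\in E[\ut]$, is an isomorphism.
\end{cor}

\begin{proof}
For $g\in E[\ut]$ the values $g(p_i)$ form one $G$-orbit. So the map is well defined and surjective, and $R=E[\ut]/(\fq\cap E[\ut])$. Let $G$ act on $F[\ut]$ through the coefficients. Since $(\sigma g)(p_{\sigma(i)})=\sigma(g(p_i))$, this action preserves $\fq$. Choose a set of monomials that forms an $F$-basis of $F[\ut]/\fq$. Every monomial $u$ is congruent modulo $\fq$ to a unique linear combination $r_u$ of these, and the uniqueness forces $r_u\in E[\ut]$. The differences $u-r_u$ span $\fq$ over $F$, so $\fq$ is generated by $\fq\cap E[\ut]$.

Now let $L$ be an algebraic closure of $F$ and $y=\fq L[\ut]$. We have shown that
\[L[\ux_1,\ldots,\ux_k]/y_k=R^{\otimes_E k}\otimes_E L.\]
This ring is a domain by the proof of Theorem~\ref{thm:main}, and for $k=1$ we get the first claim. If $f\in E[\ux_1,\ldots,\ux_k]$ vanishes at $(p_1,\ldots,p_k)$, then applying $G$ shows that it vanishes at $(p_{i_1},\ldots,p_{i_k})$ for all pairwise distinct indices. By \eqref{eq:iterate} it lies in $y_k$. Thus its class in the subring $R^{\otimes_E k}$ is zero, which proves injectivity.
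\end{proof}

\begin{thebibliography}{10}

\bibitem{AH07}
M.~Aschenbrenner and C.~J. Hillar.
\newblock Finite generation of symmetric ideals.
\newblock {\em Trans. Amer. Math. Soc.}, 359(11):5171--5192, 2007.

\bibitem{Co67}
D.~E. Cohen.
\newblock On the laws of a metabelian variety.
\newblock {\em J. Algebra}, 5:267--273, 1967.

\bibitem{Co87}
D.~E. Cohen.
\newblock Closure relations, Buchberger's algorithm, and polynomials in infinitely many variables.
\newblock In {\em Computation theory and logic}, volume 270 of {\em Lecture Notes in Comput. Sci.}, pages 78--87. Springer, 1987.

\bibitem{ERV}
A.~Escofet, C.~Riener, and H.~Verdure.
\newblock Alternant extraction in diagonal symmetric ideals.
\newblock arXiv:2612.27716, 2026.

\bibitem{KR}
M.~Kummer and C.~Riener.
\newblock Equivariant algebraic and semi-algebraic geometry of infinite affine space.
\newblock arXiv:2203.11921, 2022.

\bibitem{NS}
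R.~Nagpal and A.~Snowden.
\newblock Symmetric subvarieties of infinite affine space.
\newblock arXiv:2011.09009, 2020.

\bibitem{Pillay}
A.~Pillay.
\newblock {\em Geometric stability theory}, volume~32 of {\em Oxford Logic Guides}.
\newblock Oxford University Press, 1996.

\bibitem{Rov}
M.~Rovinsky.
\newblock L\"uroth's theorem for fields of rational functions in infinitely many permuted variables.
\newblock arXiv:2408.04028, 2024.

\bibitem{Shelah}
S.~Shelah.
\newblock {\em Classification theory and the number of nonisomorphic models}.
\newblock North-Holland, second edition, 1990.

\bibitem{Stacks}
The Stacks project authors.
\newblock {\em The Stacks project}.
\newblock \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
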